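\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\un}{\underline}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\inl}{\mathrm{in}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Supersonic combustion contact discontinuities]
{A short proof of the stability of supersonic combustion contact discontinuities in finitely long nozzles}
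\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Huang, Kuang, Wang and Xiang proved that a straight contact discontinuity between two supersonic streams of a reacting gas in a two-dimensional finitely long nozzle is stable under small $C^{1,\alpha}$ perturbations of the incoming flow and small $C^{2,\alpha}$ perturbations of the walls. We give a short, self-contained proof. Written in the Riemann variables of the background state, the problem is solved by one contraction. Each iterate is given by integrals along characteristics and a finite sum over reflections, so the equations are never differentiated and the nozzle is never cut into subdomains. The inequality that gives the contraction also gives uniqueness among all piecewise $C^1$ solutions, with no smallness assumption on the solution. A brief derivation of the quadratic error bound for the quasi-one-dimensional model is included.
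\end{abstract}

\maketitle

\section{Introduction}

This paper deals with two supersonic streams of a reacting gas that enter a planar nozzle side by side and remain separated by a contact discontinuity. The interface is a streamline of unknown position, and acoustic waves travel back and forth between it and the walls; see \cite{CF} for the physical background. Steady contact discontinuities in nozzles have been studied in three regimes. For subsonic flows we refer to Bae \cite{Bae}, Bae--Park \cite{BP} and Chen--Huang--Wang--Xiang \cite{CHWX}. Huang--Kuang--Wang--Xiang treated the supersonic case in \cite{HKWX1} and the transonic case in \cite{HKWX2}, and Weng--Zhang \cite{WZ} obtained a supersonic result for the rotating Euler system. For reacting gases, Xiang--Zhang--Zhao \cite{XZZ} constructed entropy solutions with a contact discontinuity over a Lipschitz wall, and Jiang--Yang--Yang \cite{JYY} recently studied axisymmetric nozzles and jets. The stability theorem considered here is the main result of Gao--Huang--Kuang--Wang--Xiang \cite{GHKWX}. We prove it using only calculus, basic facts on ordinary differential equations, the Arzel\`a--Ascoli theorem and the contraction principle.

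\subsection{Mathematical problems and main results}

Let $\mathbf u=(u,v)$, $p$, $\rho$ and $Y$ denote the velocity, pressure, density and fraction of unburned gas, and put $U=(u,v,p,\rho,Y)$. The steady combustion Euler equations are
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho\mathbf u)=0,\qquad \dv(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\\
\dv\big(\rho\mathbf u(B+q_0Y)\big)=0,\qquad \dv(\rho\mathbf uY)=-\rho\phi(T)Y .
\end{cases}
\end{equation}
The Bernoulli function, temperature, entropy and sound speed are
\[
B=\frac{u^2+v^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad
T=\frac{p}{\mathcal R\rho},\qquad S=c_\nu\log\frac{p}{\rho^\gamma},\qquad c=\sqrt{\frac{\gamma p}{\rho}} .
\]
The positive constants $q_0,\mathcal R,c_\nu$, with $\gamma=1+\mathcal R/c_\nu$, and the reaction rate $\phi$ are fixed throughout.

The nozzle is $\{0<x<L,\ g_-(x)<y<g_+(x)\}$, where $g_-<0<g_+$. Its walls are $\Gamma_\pm=\{y=g_\pm(x)\}$. A curve $\Gamma_\cd=\{y=g_\cd(x)\}$ with $g_\cd(0)=0$ and $g_-<g_\cd<g_+$ splits it into an upper layer $\N_+$ and a lower layer $\N_-$, with entrances $\Gamma^\pm_\inl\subset\{x=0\}$.

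\begin{problem}\label{prob}
Given $g_\pm$ and incoming flows $U_\inl^\pm(y)$ with $0\le Y_\inl^\pm\le1$, find such a curve with $g_\cd\in C^1([0,L])$, and flows $U_\pm\in C^1(\overline{\N_\pm})$ that have $p_\pm,\rho_\pm>0$ and solve \eqref{euler} in $\N_\pm$, such that
\begin{equation}\label{bc}
U_\pm=U^\pm_\inl\ \text{ on }\Gamma^\pm_\inl,\qquad
v_\pm=g_\pm'u_\pm\ \text{ on }\Gamma_\pm,\qquad
v_\pm=g_\cd'u_\pm,\ \ p_+=p_-\ \text{ on }\Gamma_\cd .
\end{equation}
\end{problem}

The data must be compatible at the three corners of the entrance. For a flow with $u>c$, set
\[
\omega=\frac vu,\qquad \Lambda=\frac{\sqrt{u^2+v^2-c^2}}{\rho cu^2},\qquad Q=q_0\phi(T)Y,
\]
\begin{equation}\label{G}
G=\binom{G_1}{G_2}=\frac1{u^2-c^2}\left\{\frac{(\gamma-1)Q}{u}\binom{\omega}{\rho u^2}
-c^2\begin{pmatrix}\omega&\rho u^2\Lambda^2\\ \rho u^2&\omega\end{pmatrix}\binom{\p_y\omega}{\p_yp}\right\}.
\end{equation}
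By Lemma \ref{lem:alg} below, $G$ is the rate of change of $(\omega,p)$ along a streamline. Evaluating these quantities on $U^\pm_\inl$, we require
\begin{equation}\label{comp}
(\omega,p,G)^+_\inl=(\omega,p,G)^-_\inl\ \text{ at }y=0,\qquad
(\omega,G_1)^\pm_\inl=\big(g_\pm'(0),g_\pm''(0)\big)\ \text{ at }y=g_\pm(0).
\end{equation}

The background solution has $g_\pm\equiv\pm1$, $g_\cd\equiv0$ and constant states
\[
\un U_\pm=(\un u_\pm,0,\un p,\un\rho_\pm,0),\qquad \un p>0,\quad\un\rho_\pm>0,\quad \un u_\pm>\un c_\pm .
\]
We write $\|\cdot\|_{k,\alpha}$ for the usual H\"older norms, $\|\cdot\|_0$ for the supremum norm, and $|\cdot|$ for the maximum norm of a vector. The main result is \cite[Theorem 1.1]{GHKWX}.

\begin{theorem}\label{thm:main}
Let $\phi$ be of class $C^{1,1}$ for $T>0$, and let $\alpha\in(0,1)$ and $L>0$. There are $\epsilon_0,C_0>0$, depending only on $\un U_\pm$, $\alpha$ and $L$, with the following property. If $0<\epsilon<\epsilon_0$ and the data satisfy \eqref{comp} and
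\begin{equation}\label{small}
\sum_\pm\Big(\|U_\inl^\pm-\un U_\pm\|_{1,\alpha;\Gamma_\inl^\pm}+\|g_\pm\mp1\|_{2,\alpha;[0,L]}\Big)<\epsilon,
\end{equation}
then Problem \ref{prob} has exactly one solution satisfying
\begin{equation}\label{est}
\sum_\pm\|U_\pm-\un U_\pm\|_{1,\alpha;\N_\pm}+\|g_\cd\|_{2,\alpha;[0,L]}<C_0\epsilon .
\end{equation}
Both layers of this solution are supersonic, and $0\le Y_\pm\le 1$.
\end{theorem}

\begin{remark}
Conditions \eqref{comp} are necessary for a solution that is $C^1$ up to the corners. They are the conditions (1.13)--(1.14), or (2.10)--(2.11), of \cite{GHKWX}, after correcting misprints in the arXiv version that affect a few factors of $\rho$ and $u$ and a few layer labels.
\end{remark}

The two other theorems of \cite{GHKWX} follow quickly. Put $V=(u,p,\rho,Y)$ and $A_\pm=\pm(g_\pm-g_\cd)$, and let $\bar V_\pm(x)$ be the mean of $V_\pm$ over the cross-section of $\N_\pm$ at $x$. With $e_j$ the unit vectors of $\R^4$, the quasi-one-dimensional model in either layer is
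\begin{equation}\label{model}
\big(AF(V^A)\big)'=A'p^Ae_2+AH(V^A),\qquad V^A(0)=\bar V(0),
\end{equation}
where $F(V)=\big(\rho u,\ \rho u^2+p,\ \tfrac12\rho u^3+\tfrac{\gamma pu}{\gamma-1},\ \rho uY\big)$ and $H(V)=\rho\phi(T)Y(q_0e_3-e_4)$.

\begin{theorem}\label{thm:1d}
In the setting of Theorem \ref{thm:main}, with $\epsilon_0$ decreased if necessary, \eqref{model} is solvable on $[0,L]$ and $\|\bar V_\pm-V^A_\pm\|_{1,\alpha}\le C\epsilon^2$, where $C$ depends only on $\un U_\pm$, $\alpha$ and $L$.
\end{theorem}

\begin{theorem}\label{thm:uniq}
In the setting of Theorem \ref{thm:main}, Problem \ref{prob} has no other solution, whether or not \eqref{est} is imposed. In particular, the background solution is the only solution with the background data.
\end{theorem}

The last sentence is \cite[Theorem 1.3]{GHKWX}; the first extends it to perturbed data.

\subsection{Main difficulties and outline of the proof}

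Once the interface is straightened, there are two difficulties. The system is not diagonal, so a direct iteration seems to lose a derivative. In addition, H\"older norms of derivatives must be controlled through the corners and through many reflections. In \cite{GHKWX}, the layers are cut along the characteristics issuing from the corners and the equations are differentiated. H\"older quotients are then estimated according to where the backward characteristics end, and the pieces are joined. Linear solvability is obtained by following \cite{LY}, existence comes from Schauder's theorem, and uniqueness requires further arguments. The proofs in \cite{HKWX1,WZ} go through similar cases. We proceed as follows.

\emph{Step 1.} We map both layers to one rectangle and use the Riemann variables of the \emph{background} state. The boundary conditions then have constant coefficients. Each equation reads $D_iW_i=f_i+a_i(W)\cdot D_iW$, where $D_i$ is a characteristic derivative and $a_i(0)=0$.

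\emph{Step 2.} We treat the whole right side as known, which leaves scalar transport equations. The term $a_i\cdot D_iW$ costs no derivative, because it is integrated in the direction in which it is differentiated.

\emph{Step 3.} We first ignore the boundary conditions and then transport the resulting defect into the rectangle. Each reflection delays the defect by a fixed distance, so the series of reflections terminates. The only matching at a corner is that of a function of one variable with zero.

\emph{Step 4.} One inequality in the supremum norm gives both the contraction and uniqueness.

The individual tools are classical; our contribution is their combination, which removes the case analysis. The Lagrangian unknowns $(\omega,p,B,S,Y)$ come from \cite{HKWX1,GHKWX}, and \cite{GHKWX} already exploits the factor $Y$ in the source terms. Folding a problem onto one interval is a standard device; see, for example, \cite{LRW}. The integration by parts behind Step 2 goes back to Hartman--Wintner \cite{HW}. Step 3 is a form of the method of steps for delay equations, and contracting in a weak norm on a ball of a strong norm is familiar from \cite{Majda}. The general theory of $C^1$ solutions of mixed problems \cite{LY,LJ} is not used.

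\subsection{Organization of the paper}

Section 2 reduces Theorem \ref{thm:main} to a problem on a rectangle. Section 3 solves the linearized problem, and Section 4 completes the proof. Sections 5 and 6 prove Theorems \ref{thm:1d} and \ref{thm:uniq}. From now on \eqref{comp} and \eqref{small} hold with $\epsilon$ small. The letter $C$ and the symbol $O(\cdot)$ refer to constants that depend only on $\un U_\pm$, $\alpha$ and $L$.

\section{Mathematical Formulation in Lagrangian Coordinates}

\subsection{Lagrangian coordinate transformation}

Write $\dot w=\p_xw+\omega\p_yw$.

\begin{lemma}\label{lem:alg}
For $C^1$ flows with $p,\rho>0$ and $u>c$, system \eqref{euler} is equivalent to
\begin{equation}\label{stream}
\binom{\dot\omega}{\dot p}=G,\qquad \dot B=\frac Qu,\qquad \dot S=\frac Q{uT},\qquad \dot Y=-\frac{\phi(T)}uY .
\end{equation}
\end{lemma}

\begin{proof}
System \eqref{euler} is equivalent to the equations for $\dot B$ and $\dot Y$ in \eqref{stream}, together with
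\begin{equation}\label{mm}
\dot\rho u+\rho\dot u+\rho u\,\p_y\omega=0,\qquad \rho u\dot u+\dot p=\omega\p_yp,\qquad \rho u\dot v=-\p_yp .
\end{equation}
Since $\dot B=u\dot u+v\dot v+\dot p/\rho+T\dot S$, the combinations of the last two equations with weights $(1,\omega)$ and $(-\omega,1)$ are
\[
\dot B=T\dot S,\qquad \rho u^2\dot\omega-\omega\dot p+(1+\omega^2)\p_yp=0 .
\]
Given these, eliminate $\dot u$ by the second equation of \eqref{mm}, and eliminate $\dot\rho$ by $c^2\dot\rho=\dot p-(\gamma-1)\rho T\dot S$. The first equation of \eqref{mm} becomes
\[
(u^2-c^2)\dot p+\rho c^2u^2\p_y\omega+c^2\omega\p_yp=(\gamma-1)\rho uQ .
\]
Solving for $\dot p$ and $\dot\omega$ gives $G$. Every step is reversible.
\end{proof}

Introduce the signed mass fluxes
\[
m_\pm=\int_0^{g_\pm(0)}\rho^\pm_\inl u^\pm_\inl\dd y=\pm\un\rho_\pm\un u_\pm+O(\epsilon),
\]
and the rectangles $\Omega_t=[0,t]\times[0,1]$ and $\Omega=\Omega_L$. Suppose that a solution of Problem \ref{prob} has $p,\rho>0$ and $u>c$ for $0\le x\le t$. In each layer put
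\[
\xi=x,\qquad \eta=\frac1{m_\pm}\int_{g_\cd(x)}^y(\rho_\pm u_\pm)(x,y')\dd y' .
\]
Conservation of mass and \eqref{bc} give $\nabla\eta=(-\rho v,\rho u)/m$. Thus $\eta=0$ on $\Gamma_\cd$, and $\eta$ is constant along the wall, where it equals $1$. Hence the part $x\le t$ of each closed layer is mapped $C^1$-diffeomorphically onto $\Omega_t$, with
\begin{equation}\label{der}
\dot w=\p_\xi w,\qquad \p_yw=\frac{\rho u}{m}\,\p_\eta w .
\end{equation}
The inverse map is
\begin{equation}\label{inv}
x=\xi,\qquad y_\pm(\xi,\eta)=y^0_\pm(\eta)+\int_0^\xi\omega_\pm(\tau,\eta)\dd\tau .
\end{equation}
Here $y_\pm^0$ is the inverse of $y\mapsto m_\pm^{-1}\int_0^y\rho^\pm_\inl u^\pm_\inl$. It depends only on the data, and $\|y_\pm^0\|_{2,\alpha}\le C$.

\subsection{Reformulation on one rectangle}

The vectors $(1,\pm\Lambda)$ are independent left eigenvectors of the matrix in \eqref{G}. So, in either layer, the first equation of \eqref{stream} is equivalent to the pair
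\begin{equation}\label{char}
(\p_\xi+\lambda^\pm\p_\eta)\omega\pm\Lambda(\p_\xi+\lambda^\pm\p_\eta)p=\frac{(\gamma-1)\mu^\pm Q}{u},\qquad
\mu^\pm=\frac{\omega\pm\rho u^2\Lambda}{u^2-c^2},\quad \lambda^\pm=\frac{\rho uc^2}{m}\mu^\pm .
\end{equation}
Here the signs label the two wave families. When $u>c$ we have $\rho u^2\Lambda>|\omega|$, so $\mu^+>0>\mu^-$.

With subscripts labelling the layers and underlines denoting background values, define $W\in\R^8$ by
\begin{align*}
W_1&=\omega_++\un\Lambda_+(p_+-\un p),& W_2&=\omega_--\un\Lambda_-(p_--\un p),& (W_5,W_6)&=(B_+-\un B_+,\,S_+-\un S_+),\\
W_3&=\omega_+-\un\Lambda_+(p_+-\un p),& W_4&=\omega_-+\un\Lambda_-(p_--\un p),& (W_7,W_8)&=(B_--\un B_-,\,S_--\un S_-).
\end{align*}
From $W$ one recovers $\omega,p,B,S$, then $\rho$, and then $u>0$ and $v$. Fix $r\in(0,1)$ so small that on $\{|W|\le r\}$ these are smooth functions of $W$, with $p,\rho>0$ and $u>c$. Call the states with $|W|<r$ \emph{admissible}. In each layer they form an open neighbourhood of the background state. Put
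\[
(\lambda_1,\dots,\lambda_8)=(\lambda_+^+,\lambda_-^-,\lambda_+^-,\lambda_-^+,0,0,0,0),\qquad D_i=\p_\xi+\lambda_i(W)\p_\eta .
\]
Since $m_-<0<m_+$, there is $\ell>0$, depending only on $\un U_\pm$, such that
\begin{equation}\label{speeds}
\ell\le\lambda_1,\ \lambda_2,\ -\lambda_3,\ -\lambda_4\le1/\ell\qquad\text{for }|W|\le r .
\end{equation}

\emph{The equations.} Let $W^0(\eta)$ and $Y^0_\pm(\eta)$ be the inlet data in the new variables. Their $C^{1,\alpha}$ norms are $O(\epsilon)$. The last equation of \eqref{stream} is solved by
\begin{equation}\label{Y}
Y_\pm[W](\xi,\eta)=Y_\pm^0(\eta)\exp\Big(-\int_0^\xi\frac{\phi(T_\pm)}{u_\pm}(\tau,\eta)\dd\tau\Big).
\end{equation}
In \eqref{char}, split $\Lambda=\un\Lambda+(\Lambda-\un\Lambda)$ and move the second part to the right side. For instance,
\[
D_1W_1=\frac{(\gamma-1)\mu_+^+Q_+}{u_+}+\frac{\un\Lambda_+-\Lambda_+}{2\un\Lambda_+}\,D_1(W_1-W_3).
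\]
Together with the equations for $B_\pm$ and $S_\pm$, this gives eight equations $D_iW_i=f_i[W]+a_i(W)\cdot D_iW$. The functions $a_i$ are smooth and $\R^8$-valued, with $a_i(0)=0$ and $a_i\equiv0$ for $i\ge5$. Each $f_i[W]$ is a $C^{1,1}$ function of $W$ multiplied by $Y_+[W]$ or $Y_-[W]$. Therefore
\begin{equation}\label{f}
\begin{aligned}
\|f_i[W]\|_{1,\alpha}&\le C\epsilon&&\text{if }\|W\|_{1,\alpha}\le r,\\
\big|f_i[W]-f_i[Z]\big|(\xi,\eta)&\le C\epsilon\max_{\Omega_\xi}|W-Z|&&\text{if }|W|,|Z|\le r .
\end{aligned}
\end{equation}

\emph{The boundary conditions.} For $i\le4$, the $i$-th characteristics enter $\Omega$ through the side $\eta=\eta_i$, where $\eta_1=\eta_2=0$ and $\eta_3=\eta_4=1$. Define the incoming and outgoing traces
\[
W^\inc(\xi)=\big(W_i(\xi,\eta_i)\big)_{i\le4},\qquad W^\out(\xi)=\big(W_i(\xi,1-\eta_i)\big)_{i\le4}.
\]
The conditions $(\omega_+,p_+)=(\omega_-,p_-)$ on $\eta=0$ and $\omega_\pm=g_\pm'$ on $\eta=1$ are equivalent to
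\[
\B W:=W^\inc-KW^\out=h,\qquad
K=\begin{pmatrix}0&0&-\theta&1+\theta\\0&0&1-\theta&\theta\\-1&0&0&0\\0&-1&0&0\end{pmatrix},\qquad
h=\begin{pmatrix}0\\0\\2g_+'\\2g_-'\end{pmatrix},
\]
where $\theta=(\un\Lambda_+-\un\Lambda_-)/(\un\Lambda_++\un\Lambda_-)$. Note that $|Kw|\le3|w|$ and $\|h\|_{1,\alpha}\le C\epsilon$. We have arrived at the problem
\[
(\mathbf{IBVP})\qquad D_iW_i=f_i[W]+a_i(W)\cdot D_iW\quad(1\le i\le8),\qquad W(0,\cdot)=W^0,\qquad \B W=h .
\]

\begin{theorem}\label{thm:lag}
For small $\epsilon$, $(\mathbf{IBVP})$ has a solution on $\Omega$ with $\|W\|_{1,\alpha}\le C\epsilon$. If $0<t\le L$ and $Z\in C^1(\Omega_t)$ is a solution on $\Omega_t$ with $|Z|\le r$, then $Z=W$ on $\Omega_t$.
\end{theorem}

\begin{corollary}
Theorem \ref{thm:lag} implies Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
The solution $W$ and formula \eqref{Y} give states $U_\pm$ on $\Omega$ with $\|U_\pm-\un U_\pm\|_{1,\alpha}\le C\epsilon$. For small $\epsilon$ they have $u>c$ and $0\le Y\le1$. They satisfy \eqref{stream}, with the derivatives read as in \eqref{der}. The passage from \eqref{stream} to \eqref{mm} is pointwise algebra, so \eqref{mm} holds in the same sense. Its first equation says that $\p_\xi\big(m/(\rho u)\big)=\p_\eta\omega$. Hence the functions $y_\pm$ defined by \eqref{inv} satisfy
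\[
\p_\xi y_\pm=\omega_\pm,\qquad \p_\eta y_\pm=\frac{m_\pm}{\rho_\pm u_\pm}=\pm1+O(\epsilon).
\]
The boundary conditions give $y_\pm(\xi,1)=g_\pm(\xi)$ and $y_+(\xi,0)=y_-(\xi,0)=:g_\cd(\xi)$. Thus $g_-<g_\cd<g_+$, and \eqref{inv} maps $\Omega$ onto $\overline{\N_\pm}$ by a $C^1$ diffeomorphism whose Lipschitz constant, and that of its inverse, is at most $C$. Under this map \eqref{der} holds, so the transported states solve \eqref{euler} and \eqref{bc}. Estimate \eqref{est} follows from \eqref{der} and $g_\cd'=\omega_+(\cdot,0)$.

Conversely, for small $\epsilon$ any solution satisfying \eqref{est} has admissible states. It therefore yields a solution of $(\mathbf{IBVP})$, which must be $W$, and it is recovered from $W$ through \eqref{Y} and \eqref{inv}.
\end{proof}

\section{Linearized Problem}

\subsection{Iteration scheme for $(\mathbf{IBVP})$}

By \eqref{stream}, the equations and the inlet data prescribe a value $W^1(\eta)=O(\epsilon)$ for $\p_\xi W(0,\eta)$. Set
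\[
\widehat W(\xi,\eta)=W^0(\eta)+\xi\big((1-\eta)W^1(0)+\eta W^1(1)\big),\qquad\text{so that }\ \|\widehat W\|_{1,\alpha}\le C\epsilon .
\]
By \emph{the corners} we mean the points $(0,0)$ and $(0,1)$. The function $\widehat W$ satisfies the differential equations at the corners. Conditions \eqref{comp} say exactly that $h-\B\widehat W$ lies in
\[
\mathcal D=\big\{d\in C^{1,\alpha}([0,L];\R^4):\ d(0)=d'(0)=0\big\}.
\]
For $0<\sigma<r$, define
\[
\X_\sigma=\big\{W\in C^{1,\alpha}(\Omega;\R^8):\ \|W\|_{1,\alpha}\le\sigma,\ \ W(0,\cdot)=W^0,\ \ \p_\xi W=\p_\xi\widehat W\text{ at the corners}\big\}.
\]
Every $W\in\X_\sigma$ then also satisfies the differential equations at the corners, and $h-\B W\in\mathcal D$. Given such a $W$, we form $D_i$ with $W$ and look for $W^*$ solving
\[
(\mathbf{IBVP})^*\qquad D_iW^*_i=f_i[W]+a_i(W)\cdot D_iW\quad(1\le i\le8),\qquad W^*(0,\cdot)=W^0,\qquad\B W^*=h .
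\]

\begin{theorem}\label{thm:lin}
For $W\in\X_\sigma$, problem $(\mathbf{IBVP})^*$ has a unique $C^1$ solution. It satisfies $\p_\xi W^*=\p_\xi\widehat W$ at the corners, and
\begin{equation}\label{linest}
\|W^*\|_{1,\alpha}\le C_*(\epsilon+\sigma^2),
\end{equation}
where $C_*$ depends only on $\un U_\pm$, $\alpha$ and $L$.
\end{theorem}

\subsection{\emph{A priori} estimates}

The first lemma concerns one transport equation, with no condition on the sides $\eta=0,1$.

\begin{lemma}\label{lem:tr}
Let $\lambda,f\in C^{1,\alpha}(\Omega)$, $a,b\in C^{1,\alpha}(\Omega;\R^8)$ and $\zeta^0\in C^{1,\alpha}([0,1])$, with $\|\lambda\|_{1,\alpha}\le C$. Put $D=\p_\xi+\lambda\p_\eta$. There are $\psi,\zeta\in C^{1,\alpha}(\Omega)$ such that
\begin{gather*}
D\psi=0,\qquad\psi(0,\eta)=\eta,\qquad \p_\eta\psi\ge1/C,\qquad\|\psi\|_{1,\alpha}\le C,\\
D\zeta=f+a\cdot Db,\qquad\zeta(0,\cdot)=\zeta^0,\qquad
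\|\zeta\|_{1,\alpha}\le C\big(\|\zeta^0\|_{1,\alpha}+\|f\|_{1,\alpha}+\|a\|_{1,\alpha}\|b\|_{1,\alpha}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Extend the given functions to all $\eta\in\R$. To do so, set $w(\xi,-\eta)=2w(\xi,0)-w(\xi,\eta)$, do likewise at $\eta=1$, and multiply by a fixed cutoff. This increases $C^{1,\alpha}$ norms by at most a constant factor. On the strip $[0,L]\times\R$, let $X(\xi,s)$ be the flow of $\lambda$ with $X(0,s)=s$. Then
\[
\p_\xi X=\lambda(\xi,X),\qquad \p_sX=\exp\int_0^\xi(\p_\eta\lambda)(\tau,X(\tau,s))\dd\tau\in[1/C,C].
\]
Hence $(\xi,s)\mapsto(\xi,X)$ is a bi-Lipschitz diffeomorphism of the strip. The same formulas then bound its gradient, and so that of its inverse, in $C^{0,\alpha}$. Write the inverse as $(\xi,\psi(\xi,\eta))$. This function $\psi$ has the required properties.

The change of variables preserves $C^{1,\alpha}$ norms up to constants, fixes the line $\xi=0$, and turns $D$ into $\p_\xi$. In constructing $\zeta$ we may therefore assume that $\lambda=0$. Take
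\[
\zeta=\zeta^0+\int_0^\xi f\dd\tau+I,\qquad I=\int_0^\xi a\cdot\p_\xi b\dd\tau .
\]
Only $I$ needs attention. We have $\p_\xi I=a\cdot\p_\xi b$ and
\begin{equation}\label{parts}
\p_\eta I=\big[a\cdot\p_\eta b\big]_{\tau=0}^{\tau=\xi}+\int_0^\xi\big(\p_\eta a\cdot\p_\xi b-\p_\xi a\cdot\p_\eta b\big)\dd\tau .
\end{equation}
If $\p_\xi\p_\eta b$ is continuous, \eqref{parts} is an integration by parts. In general, mollify $b$ in $\eta$. Then $I$ and the right side of \eqref{parts} converge uniformly, so the identity persists. These formulas contain only first derivatives of $a$ and $b$, and they give $\|I\|_{1,\alpha}\le C\|a\|_{1,\alpha}\|b\|_{1,\alpha}$.
\end{proof}

Now fix $W\in\X_\sigma$ and put $N=\lceil L/\ell\rceil$. By \eqref{speeds}, the characteristics have the following property.
\begin{itemize}
\item[(P)] Traced backward in $\Omega$, an $i$-th characteristic ends on $\xi=0$ or, if $i\le4$, on $\eta=\eta_i$. If it joins the two sides $\eta=0,1$, then $\xi$ changes along it by at least $\ell$.
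\end{itemize}

\begin{lemma}\label{lem:sup}
Let $w\in C(\Omega_t;\R^8)$ satisfy $w(0,\cdot)=0$ and $\B w=0$. Suppose that each $w_i$ has oscillation at most $\kappa$ along every $i$-th characteristic in $\Omega_t$. Then $|w|\le C\kappa$ on $\Omega_t$.
\end{lemma}

\begin{proof}
Let $\beta(\tau)=\max_{[0,\tau]}|w^\inc|$ for $0\le\tau\le t$, and let $\beta(\tau)=0$ for $\tau<0$. By (P), we have $|w|\le\kappa+\beta(t)$ and $|w^\out(\tau)|\le\kappa+\beta(\tau-\ell)$. Since $w^\inc=Kw^\out$, it follows that $\beta(\tau)\le3\kappa+3\beta(\tau-\ell)$. Iterating $N$ times gives $\beta(t)\le C\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lin}}

Uniqueness is Lemma \ref{lem:sup} with $\kappa=0$. We construct the solution in three steps.

\emph{Step 1. The boundary defect.} Apply Lemma \ref{lem:tr} with $\lambda=\lambda_i(W)$, $f=f_i[W]$, $a=a_i(W)$, $b=W$ and $\zeta^0=W^0_i$, and call the resulting functions $\psi_i$ and $\zeta_i$. Then $\zeta=(\zeta_1,\dots,\zeta_8)$ satisfies the equations and the initial condition of $(\mathbf{IBVP})^*$. By \eqref{f} and $a_i(0)=0$,
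\[
\|\zeta\|_{1,\alpha}\le C(\epsilon+\sigma^2).
\]
At the corners $D_i\zeta_i=D_iW_i$, because $W$ satisfies the differential equations there. Since $\zeta=W$ on $\xi=0$, this gives $\p_\xi\zeta=\p_\xi W$ at the corners. Consequently
\[
d:=h-\B\zeta\in\mathcal D,\qquad\|d\|_{1,\alpha}\le C(\epsilon+\sigma^2).
\]

\emph{Step 2. Transport of boundary values.} For $i\le4$ put $\chi_i(\xi)=\psi_i(\xi,\eta_i)$. Then $\chi_i'=-\lambda_i\p_\eta\psi_i$, so $|\chi_i'|\ge1/C$. Moreover, $\chi_i$ decreases from $0$ when $i=1,2$ and increases from $1$ when $i=3,4$. Thus $\chi_i$ maps $[0,L]$ onto an interval $J_i$ that meets $[0,1]$ only at $\eta_i$, and $\|\chi_i^{-1}\|_{1,\alpha}\le C$. By (P), $\psi_i(\Omega)=J_i\cup[0,1]$. For $k\in\mathcal D$ define
\[
\Phi_i=\begin{cases}k_i\circ\chi_i^{-1}&\text{on }J_i,\\0&\text{on }[0,1],\end{cases}\qquad
\E k=(\Phi_1\circ\psi_1,\dots,\Phi_4\circ\psi_4,0,0,0,0).
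\]
The two pieces of $\Phi_i$ match to first order at $\eta_i$, because $k_i(0)=k_i'(0)=0$. Hence $\|\Phi_i\|_{1,\alpha}\le C\|k\|_{1,\alpha}$, and
\[
\|\E k\|_{1,\alpha}\le C\|k\|_{1,\alpha},\qquad D_i(\E k)_i=0,\qquad(\E k)(0,\cdot)=0,\qquad(\E k)^\inc=k .
\]
The second and third relations show that $\p_\xi(\E k)=0$ on $\xi=0$.

\emph{Step 3. Summing the reflections.} Let $\mathcal Pk=K(\E k)^\out$, so that $\B\E k=k-\mathcal Pk$. If $k$ vanishes for $\xi\le\tau$, where $\tau\ge0$, then (P) shows that $\mathcal Pk$ vanishes for $\xi\le\tau+\ell$. So $\mathcal P$ maps $\mathcal D$ to itself, has norm at most $C$, and satisfies $\mathcal P^N=0$. Therefore
\[
W^*=\zeta+\E\big(d+\mathcal Pd+\dots+\mathcal P^{N-1}d\big)
\]
satisfies $\B W^*=\B\zeta+d=h$. By Steps 1 and 2, it solves $(\mathbf{IBVP})^*$, has the stated derivatives at the corners, and obeys \eqref{linest}. \qed

\section{Solutions to Problem $(\mathbf{IBVP})$}

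Write $\mathcal TW=W^*$. The following inequality gives both existence and uniqueness.

\begin{lemma}\label{lem:stab}
Let $W\in\X_\sigma$ and $W^*=\mathcal TW$. Let $Z,Z^*\in C^1(\Omega_t)$ with $|Z|\le r$, and suppose that $Z^*$ solves on $\Omega_t$ the problem $(\mathbf{IBVP})^*$ formed with $Z$. Put
\[
M=\epsilon+\sigma+\|\nabla Z\|_0+\|\nabla Z^*\|_0,\qquad\delta(\tau)=\max_{\Omega_\tau}|W-Z| .
\]
Then
\begin{equation}\label{stab}
\max_{\Omega_\tau}|W^*-Z^*|\le C\sigma\delta(\tau)+CM\int_0^\tau\delta(\xi)\dd\xi\qquad(0\le\tau\le t).
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i$ and $a_i$ be formed with $W$. In the equation for $Z_i^*$, replace $\lambda_i(Z)$, $a_i(Z)$ and $f_i[Z]$ by $\lambda_i(W)$, $a_i(W)$ and $f_i[W]$. By \eqref{f} and the smoothness of $\lambda_i$ and $a_i$, the error is $O(M\delta(\xi))$. Subtracting from the equation for $W_i^*$ gives
\[
D_i(W_i^*-Z_i^*)=a_i\cdot D_i(W-Z)+O(M\delta(\xi)).
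\]
Since $|D_ia_i|\le C\sigma\le CM$, this can be written as
\[
D_i\big[W_i^*-Z_i^*-a_i\cdot(W-Z)\big]=O(M\delta(\xi)).
\]
We also have $|a_i|\le C\sigma$. So the oscillation of $W_i^*-Z_i^*$ along any $i$-th characteristic in $\Omega_\tau$ is bounded by the right side of \eqref{stab}. Now apply Lemma \ref{lem:sup} to $W^*-Z^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lag}]
Enlarge $C_*$ so that $\|\widehat W\|_{1,\alpha}\le C_*\epsilon$. Take $\sigma=2C_*\epsilon$, with $\epsilon$ so small that $\sigma<r$ and $\sigma^2\le\epsilon$. Then $\widehat W\in\X_\sigma$, and Theorem \ref{thm:lin} shows that $\mathcal T$ maps $\X_\sigma$ into itself.

The set $\X_\sigma$ is complete in the supremum norm. Indeed, by Arzel\`a--Ascoli, a uniformly convergent sequence in $\X_\sigma$ converges in $C^1$, and all the defining conditions pass to the limit. For $W,Z\in\X_\sigma$ and $Z^*=\mathcal TZ$ we have $M\le C\epsilon$, so \eqref{stab} gives
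\[
\|\mathcal TW-\mathcal TZ\|_0\le C\epsilon\|W-Z\|_0 .
\]
For small $\epsilon$ the map $\mathcal T$ is thus a contraction. Its fixed point $W$ solves $(\mathbf{IBVP})$, and $\|W\|_{1,\alpha}\le2C_*\epsilon$.

Finally, let $Z$ be a $C^1$ solution on $\Omega_t$ with $|Z|\le r$. Use \eqref{stab} with $W^*=W$ and $Z^*=Z$. We may assume that $C\sigma\le\frac12$, a condition that does not involve $Z$. Then $\delta(\tau)\le2CM\int_0^\tau\delta$ with $M$ finite, and Gronwall's inequality gives $\delta\equiv0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Quasi-One-Dimensional Approximation}

To prove Theorem \ref{thm:1d}, we show that $\bar V$ and $V^A$ satisfy the same linear equation up to quadratic errors. Fix a layer and drop its label. By \eqref{small} and \eqref{est}, $\|A-1\|_{2,\alpha}\le C\epsilon$. The matrix $J=F'(\un V)$ is invertible, since
\[
|\det J|=\frac{\un\rho^2\un u^2(\un u^2-\un c^2)}{\gamma-1}.
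\]
Near $\un V$, the model \eqref{model} is therefore the regular system
\[
F'(V^A)(V^A)'=\frac{A'}A\big(p^Ae_2-F(V^A)\big)+H(V^A),
\]
whose right side is $O(\epsilon+|V^A-\un V|)$. By Gronwall's inequality, the solution exists on $[0,L]$ and stays within $C\epsilon$ of $\un V$. The equation then gives $\|V^A-\un V\|_{1,\alpha}\le C\epsilon$.

Write $\approx$ for equality up to a function whose $C^{1,\alpha}([0,L])$ norm is at most $C\epsilon^2$. Integrate \eqref{model} and expand $F$ and $H$ at $\un V$, using $H(\un V)=0$. We find that $w=V^A-\un V$ satisfies
\begin{equation}\label{lin1d}
J\big(w(x)-w(0)\big)+\big(A(x)-A(0)\big)\big(F(\un V)-\un pe_2\big)\approx\int_0^xH'(\un V)w\dd\tau .
\end{equation}

Next, integrate the equations for mass, horizontal momentum, $B$ and $Y$ across the layer. By \eqref{bc},
\[
\frac{\mathrm d}{\mathrm dx}\int\Big(F(V)+\tfrac12\rho uv^2e_3\Big)\dd y
=\pm\big(p|_{\Gamma_\pm}g_\pm'-p|_{\Gamma_\cd}g_\cd'\big)e_2+\int H(V)\dd y .
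\]
By \eqref{est}, the first term on the right differs from $\un pA'e_2$ by $O(\epsilon^2)$ in $C^{0,\alpha}$. The term $\rho uv^2$ and the first-order Taylor remainder of $F$ are $O(\epsilon^2)$ in $C^{1,\alpha}$. So is the remainder of $H$, which equals $(\rho\phi(T)-\un\rho\phi(\un T))Y(q_0e_3-e_4)$. Averaging over cross-sections is bounded from $C^{1,\alpha}(\N_\pm)$ to $C^{1,\alpha}([0,L])$, as one sees by substituting $y=g_\cd+s(g_\pm-g_\cd)$. Hence $w=\bar V-\un V$ also satisfies \eqref{lin1d}.

The difference $z=\bar V-V^A$ has $z(0)=0$, and so $Jz\approx\int_0^xH'(\un V)z\dd\tau$. Gronwall's inequality gives $\|z\|_0\le C\epsilon^2$. Using the same relation twice more bounds $z$ by $C\epsilon^2$, first in $C^1$ and then in $C^{1,\alpha}$. \qed

\section{Proof of Theorem \ref{thm:uniq}}

Let $(\tilde U_\pm,\tilde g_\cd)$ be any solution of Problem \ref{prob}. Let $x_0\in[0,L]$ be the largest number such that it agrees for $x\le x_0$ with the solution of Theorem \ref{thm:main}. Suppose that $x_0<L$. The states of $\tilde U_\pm$ are admissible for $x\le x_0$, and hence, by continuity, for $x\le t$ with some $t>x_0$. Section 2 turns them into a $C^1$ solution $Z$ of $(\mathbf{IBVP})$ on $\Omega_t$ with $|Z|<r$. By Theorem \ref{thm:lag}, $Z=W$ on $\Omega_t$. By \eqref{Y} and \eqref{inv}, the two flows and their interfaces then agree for $x\le t$, which is a contradiction. Thus $x_0=L$. The last assertion of the theorem follows because the background data satisfy \eqref{comp} and \eqref{small}. \qed

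\end{document}
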